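# Rigorous Bounds on the Critical Activity and Interfacial Tension of the Hard Square Lattice Gas Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $2\times2$ hard square lattice gas has columnar order at high activity $z$. Its critical activity $z_c$ has been estimated from approximations to the interfacial tension $\sigma$ between ordered phases, while the known proof of ordering gives no numerical threshold. We bound the partition functions involved with all defects and overhangs included. We prove that there are four columnar phases for every $z\ge10^7$, and that $\sigma=\frac12\ln2+O(z^{-1/8}\ln z)$ at large $z$. To our knowledge, these are the first explicit upper bound on $z_c$ and the first rigorous determination of the limiting tension. The bound remains far above the Monte Carlo value $z_c\approx97.5$.

## 1. Introduction

The $2\times2$ hard square lattice gas is among the simplest models in which entropy alone produces layered order. At high activity the squares line up in rows or in columns, along which they remain free to slide. Simulations place the onset of this order at $z_c\approx97.5$ [1–3].

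The analytic results are collected in table 1. High-activity expansions [4, 5] fall well short of the numerical value. Better estimates come from approximating the interfacial tension and locating its zero [6–8]. The closest of these is that of Mandal, Nath and Rajesh [8], who treated defects and overhangs in a pairwise approximation. An extrapolation from Husimi lattices later gave $\ln z_c=4.629(3)$ [9]. None of these calculations bounds $z_c$, and the effect of the omitted configurations on $\sigma$ is not controlled.

On the rigorous side, the Gibbs state is unique for $z<7^7/6^8\approx0.49$ [10]. Hadas and Peled [11] proved that columnar order holds at all sufficiently large $z$. Their theorems give no value for the threshold and do not determine $\sigma$. Explicit thresholds for liquid-crystalline order are scarce in general. For nematic order of hard rectangles, a recent first bound requires an aspect ratio of $10^{72}$ [12].

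In this paper, we prove that $z_c\le10^7$ and that $\sigma\to\frac12\ln2$ as $z\to\infty$. The second result shows that the limit predicted by the defect-free approximation of [7] is exact.

**Table 1.** Results for the critical activity.

| $z_c$ | Method | Status |
|---|---|---|
| 97.5 | Simulation [1–3] | numerical |
| 14.86 | High-activity expansion [5] | approximate |
| 54.87 | Tension with overhangs [7] | approximate |
| 135.63 | Tension in an Ising antiferromagnet [6] | approximate |
| 105.35 | Tension in the pairwise approximation [8] | approximate |
| 102.4 | Husimi lattices [9] | extrapolated |
| $<\infty$ | Chessboard estimate [11] | proved |
| $\le10^7$ | This paper | proved |

We take from [11] the strategy of classifying mesoscopic blocks by the straight lines that cross them, and of showing by reflection positivity that regions without long lines lose free energy. The walls defined below play the role of their sticks. The decomposition into one-dimensional tracks follows [5, 7, 8]. The new ingredient is a trial vector for the transfer matrix, in which each wall is weighted by its remaining lifetime. It reduces the two-dimensional sum to an inequality for a single track.

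In section 2, we define the model and state the results. The track inequality is derived in section 3 and applied to the transfer matrix in section 4. Section 5 contains the proofs of the results, and section 6 concludes.

## 2. Model and Outline of Calculation

Consider non-overlapping $2\times2$ squares centred on the sites of an $N\times N$ torus. We let $N$ run through the factorials, so that it is divisible by every length needed, and take $N\to\infty$ at fixed $z$. An uncovered unit cell is a *vacancy*. Up to a constant factor, a configuration with $v$ vacancies has weight $z^{-v/4}$. We write $Z=e^{fN^2}$ for the partition function and $P$ for probabilities. A square is *even* or *odd* according to the height of its lower edge.

A strip of height 2 and length $r$ has partition function

$$\mathcal L(r)=\frac{\lambda^{r+1}-(-\lambda)^{-r-1}}{\lambda+\lambda^{-1}}\le\lambda^r,\qquad \lambda-\lambda^{-1}=z^{-1/2},\quad\lambda>1.\tag{1}$$

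Keeping only even squares on the torus gives $Z\ge(\lambda^N+\lambda^{-N})^{N/2}$. Hence $f\ge f_0:=\frac12\ln\lambda$.

We set

$$\varepsilon=z^{-1/4}\exp(2z^{-1/2}),\qquad\delta=\varepsilon^2,\tag{2}$$

and assume throughout that $z\ge10^7$ and that $L$ is an odd integer with

$$757\le L\le0.24/\delta.\tag{3}$$

Such an $L$ exists, since $\delta<3.17\times10^{-4}$. Also $\varepsilon<0.018$ and $4f_0\ge0.998\,\delta$.

Divide the torus into closed $L\times L$ *blocks*. A horizontal row of blocks is a *slab*. A *fault* of a closed rectangle is a horizontal or vertical lattice segment that joins two opposite sides and on which no square is centred. The sides themselves may be faults.

A block has *label* $H_i$, with $i=0,1$, if it has no vertical fault, has a horizontal fault, and all its horizontal faults lie at heights of parity $i$. The labels $V_0,V_1$ are defined by exchanging the axes. Other blocks have no label. Since $L$ is odd, the symmetries of a block permute the four labels transitively.

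**Theorem 1.** *Let $z\ge10^7$, and let $L$ be the largest odd integer allowed by (3). For large $N$, any two blocks have the same label with probability at least $0.98$. The infinite system has four mutually singular Gibbs states, one for each label, in which at least $98\%$ of the blocks carry that label.*

Thus $z_c\le10^7$, where $z_c$ is the activity above which columnar order always holds.

To define the tension, we impose even and odd boundary conditions as in [7, 8]. A single column of even squares is also compatible with a column-ordered phase, so we use bands wider than the correlation length $\sqrt z$ of a row. Let $M=\lceil3\sqrt z\ln z\rceil$. Let $E_{ij}$ be the event that all squares centred in $0\le x\le M$ have parity $i$, and all those centred in $N/2\le x\le N/2+M$ have parity $j$. The event $E_{01}$ imposes two interfaces of length $N$, so we put

$$\sigma_N=\frac1{2N}\ln\frac{P(E_{00})}{P(E_{01})}.\tag{4}$$

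**Theorem 2.** *There is a constant $C$ such that, for all large $z$ and all $N$ large enough depending on $z$,*

$$\left|\sigma_N-\tfrac12\ln2\right|\le Cz^{-1/8}\ln z.$$

The model is reflection positive in horizontal and vertical lattice lines, which we use as follows. Let the event $E$ depend on the squares centred in a $w\times h$ rectangle. Tile the torus by reflecting the rectangle in its sides, and let $E^*$ be the event that the reflected copy of $E$ holds in every image. Define

$$\|E\|=P(E^*)^{wh/N^2}\le1.$$

This quantity has the following properties, which also hold with the axes exchanged.

- **(C1)** It is monotone and subadditive in $E$.
- **(C2)** Cut the torus into horizontal strips of equal height. If events $E_i$ belong to rectangles with disjoint interiors, each spanning the height of a strip, then $P(\bigcap E_i)\le\prod\|E_i\|$.
- **(C3)** If a vertical line cuts a rectangle into two parts carrying events $E_1$ and $E_2$, then $\|E_1\cap E_2\|\le\|E_1\|\,\|E_2\|$.
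- **(C4)** If $E$ belongs to a horizontal strip of height $h$, all its vertical reflections hold together with probability at least $P(E)^{N/h}$.

Properties (C1) and (C4), and (C2) on a regular grid, are standard chessboard estimates [13, 14]. For unequal widths, let $A$ be the horizontal transfer matrix across the rectangle, with $E$ repeated vertically by reflection. Then

$$ZP(E^*)=\operatorname{tr}(AA^T)^{N/2w},\qquad\text{so}\qquad \|E\|^{N/h}=\|A\|_{N/w}\,Z^{-w/N},$$

where $\|A\|_p$ is the Schatten norm. Hölder's inequality for these norms gives (C3). Combined with the chessboard estimate in the vertical direction, it gives (C2).

It remains to bound $P(E^*)$. We do so by building the configuration upwards, one lattice line at a time.

## 3. Calculation of Partition Functions of Tracks

### 3.1. Tracks, walls and their weights

Some vertical lines, at least two apart, may be declared *barriers*, on which no square is centred. From the horizontal line $y$, remove the open intervals covered by the squares centred on it, and cut the remainder at the barriers. The pieces of positive length are *gaps*. A gap of length one is a *hole*, and a longer gap is a *track*. An end of a track that is not on a barrier is a *wall*.

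The squares centred on line $y+1$ are placed independently in the tracks of line $y$. Each track is thereby filled with a sequence of squares and vacancies.

A wall at $(x,y)$ lies on the side of a square centred at $(x\pm1,y)$. Hence a wall that stays at the same $x$ on all $L+1$ lines of a slab is a vertical fault. We call a configuration *admissible* if it has no such wall.

In an admissible configuration, a wall that first appears on line $y_0$ is gone by line $y^*$, the first multiple of $L$ not less than $y_0+L$. On line $y$ we give it the weight

$$\sqrt{\delta\kappa},\qquad\kappa=15+y^*-y.$$

Let $m=L-(y\bmod L)\in\{1,\dots,L\}$. Every wall on line $y$ has $\kappa\ge15+m$. Every wall that first appears on line $y+1$ has the same weight $\omega=\sqrt{\delta(14+L+m)}$.

Let $U_y$ be the product of the wall weights on line $y$, times $\varepsilon$ for each hole. This is the trial vector. Fix $s=1$ or $s=3/2$, and give the step from $y$ to $y+1$ the weight

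$$\varepsilon^{v_y}\,s^{h_{y+1}}\,U_{y+1}/U_y.\tag{5}$$

Here $v_y$ counts the vacancies between the two lines, and $h_{y+1}$ counts the new holes.

Each wall on line $y+1$ is a side of a new square, and each new hole lies above a track. So (5) factorizes over the gaps of line $y$. A hole forces one vacancy and contributes $\varepsilon/\varepsilon=1$. Let $\Phi(g)$ be the contribution of a track of length $g$, summed over its fillings.

Put $n=\lfloor g/2\rfloor$ and

$$u=\frac{\omega}{1-\delta}\le0.7,\quad\nu=\delta u^2,\quad\beta=\frac{1.5}{\sqrt{15+m}}\le\frac38,\quad\mu=\Big(s+\frac\varepsilon2\Big)\delta.\tag{6}$$

We will show that, for a track with a wall at each end,

$$\Phi(g)\le e^{n\nu}\chi(g),\qquad
\chi(g)=\begin{cases}\cosh n\mu+\beta\sinh n\mu,&g\text{ even},\\ \sinh n\mu+\beta\cosh n\mu,&g\text{ odd}.\end{cases}\tag{7}$$

### 3.2. Interior of a track

Let $Q(r)$ be the total weight of the fillings of length $r$ that begin and end with a square. A run of $j$ vacancies between two squares has weight $s\delta$ if $j=1$, and $\varepsilon^j\omega^2$ if $j\ge2$. The sum over even $j\geq2$ is at most $\nu$, and the sum over odd $j$ is at most $\mu$.

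Assign to each run the index $\lfloor p/2\rfloor$, where $p$ is the number of cells to its left. Different runs have different indices. The indices and lengths determine the filling, because the parity of $p$ is fixed by the earlier runs.

Suppose $r\le2n+1$ and $n\ge2$. Odd runs then have indices in $\{1,\dots,n-1\}$, and even runs have indices in $\{1,\dots,n-2\}$. The number of odd runs has the parity of $r$. Therefore

$$Q(r)\le e^{(n-2)\nu}\times\begin{cases}\cosh n\mu,&r\text{ even},\\ \sinh n\mu,&r\text{ odd}.\end{cases}\tag{8}$$

### 3.3. Ends of a track

Consider an end wall, and let $q=\kappa^{-1/2}$. If a new square touches it, the wall persists and contributes $\sqrt{1-q^2}$. If $j\ge1$ vacancies intervene, it is replaced by a new wall and contributes $\varepsilon^{j-1}\omega q$. The sums over even and odd $j\geq0$ are at most

$$a=\sqrt{1-q^2}+\varepsilon uq,\qquad b=uq,$$

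respectively. The empty filling contributes $\varepsilon^{g-2}q_1q_2$, where the subscripts refer to the two ends.

Since $(1+\delta)u^2+\delta\le\frac12$, we have

$$a^2+b^2+\delta q^2\le1+2\varepsilon uq-\tfrac12q^2\le1+2\nu.$$

By the Cauchy–Schwarz inequality, and because $q_i\le(15+m)^{-1/2}$,

$$a_1a_2+b_1b_2+\delta q_1q_2\le e^{2\nu},\qquad a_1b_2+a_2b_1+\varepsilon q_1q_2\le e^{\nu}\beta.\tag{9}$$

For even $g\ge4$, (8) gives

$$\Phi(g)\le e^{(n-2)\nu}\big[(a_1a_2+b_1b_2+\delta q_1q_2)\cosh n\mu+(a_1b_2+a_2b_1)\sinh n\mu\big].$$

For odd $g\ge5$, it gives

$$\Phi(g)\le e^{(n-2)\nu}\big[(a_1a_2+b_1b_2)\sinh n\mu+(a_1b_2+a_2b_1+\varepsilon q_1q_2)\cosh n\mu\big].$$

In both cases (7) follows from (9). For $g=3$, the second inequality in (9) gives $\Phi\le e^\nu\beta$. For $g=2$,

$$\Phi\le\sqrt{(1-q_1^2)(1-q_2^2)}+q_1q_2\le1.$$

This proves (7).

Two special cases remain.

- **An end on a barrier.** It contributes $1$, $s\delta$ or $\varepsilon^j\omega$ for $j=0$, $j=1$ or $j\ge2$, respectively. Since $s\varepsilon\le\omega$, these are at most $(1-\delta)^{-1/2}$ times the contributions of a wall with $q=\varepsilon$. The empty filling has the same weight as for such a wall, and $\varepsilon\le(15+m)^{-1/2}$. So (7) holds with an extra factor $(1-\delta)^{-1/2}$ for each such end.
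- **A track that goes round the torus.** Cutting its filling open at a square gives $\Phi\le\varepsilon^N+NQ(N+2)$. So (7) holds with an extra factor $3N$.

## 4. Bound on the Transfer Matrix

### 4.1. General bound

The ratios $U_{y+1}/U_y$ cancel round the torus. Line $0$ has at most $2^N$ states, since all its walls have $y^*=L$. We fix its state and sum over the later lines using (7). With $B$ barriers, this gives

$$\sum_{\rm admissible}\varepsilon^v\,s^{\#\rm holes}\prod_{\rm tracks}\frac{e^{-n\nu}}{\chi(g)}\le e^{o(N^2)}(1-\delta)^{-BN}.\tag{10}$$

Since $\beta\le1$, for either parity of $g$ we have $\chi(g)\le e^{\beta n\mu}\cosh n\mu$. Thus

$$e^{n\nu}\chi(g)\le\exp\!\Big\{\frac g2\big[\nu+(1+\beta)\mu\big]\Big\}\,\psi(g),\qquad\psi(g)=\frac{1+e^{-g\mu}}2.\tag{11}$$

The tracks on two consecutive lines cover the row of cells between them, and they overlap only at vacancies. Their total length therefore lies between $N$ and $N+v_y$.

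Group the lines in pairs, and replace $\nu$ and $\beta$ by their larger values in each pair. As $L$ is odd, the pairs of values $(m,m-1)$, for $2\le m\le L$, and $(1,L)$ occur equally often. The averages over pairs satisfy

$$\bar\nu\le\frac{\delta^2(1.5L+16)}{(1-\delta)^2}\le0.366\,\delta,\qquad\bar\beta\le\frac3{\sqrt L}\le0.11.\tag{12}$$

The coefficient of $g$ in the exponent of (11) is less than $2z^{-1/2}$, so the overlaps are absorbed by the exponential factor in (2). Hence

$$z^{-v/4}\prod_{\rm tracks}e^{n\nu}\chi(g)\le\varepsilon^v e^{\theta N^2}\prod_{\rm tracks}\psi(g),\qquad\theta=\tfrac14\big[\bar\nu+(1+\bar\beta)\mu\big].\tag{13}$$

Now let $E$ be an event in a $w\times L$ rectangle, with the following two properties:

1. It specifies which vertical sides are faults. Let there be $\tau\in\{0,1,2\}$ of them.
2. It implies either that there is no interior vertical fault, or that there is a horizontal fault.

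Take the images of the $\tau$ sides as barriers, so that $B=\tau N/2w$. Every configuration in $E^*$ is then admissible. Indeed, a wall crossing a slab would be a vertical fault, and an interior wall cannot meet a horizontal fault. Combining (10) and (13), we obtain

$$\boxed{\;\|E\|\le e^{\,wL(\theta-f)+0.121\tau+o(1)}\;\max_{E^*}\Big(\prod_{\rm tracks}\psi(g)\Big)^{wL/N^2}.\;}\tag{14}$$

The function $-\ln\psi$ is increasing and concave, and it vanishes at $0$. In particular, $\psi(g)\psi(g')\le\psi(g+g')$. The total track length is at least $N^2/2$. So if no track in $E^*$ is longer than $D$, concavity gives

$$\max_{E^*}\Big(\prod\psi(g)\Big)^{wL/N^2}\le\psi(D)^{wL/2D}.\tag{15}$$

We may take $D=2w$ whenever $\tau\ge1$ or the rectangle has no horizontal fault.

### 4.2. Explicit values

Use $f\ge f_0$ and

$$\frac\mu4+\frac{\ln\psi(D)}{2D}=\frac{\ln\cosh(D\mu/2)}{2D}\le\frac{D\mu^2}{16}.$$

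Then (14) and (15) give

$$\|E\|\le e^{-wL\gamma/4+0.121\tau+o(1)},\qquad\gamma=4f_0-\bar\nu-\bar\beta\mu-\tfrac14D\mu^2.\tag{16}$$

For $s=1$ we have $\mu\le1.009\,\delta$, and hence $4f_0-\bar\nu-\bar\beta\mu\ge0.521\,\delta$. By (3),

$$\gamma\ge0.396\,\delta\quad(D=2L),\qquad\gamma\ge0.27\,\delta\quad(D=4L).\tag{17}$$

We also need a bound for strips of odd width. Let $w<2L$ be odd, and let $E$ state that the two vertical sides are the only vertical faults. Then

$$\|E\|\le e^{1/4}(2/3)^L.\tag{18}$$

For $w=1$ every cell is vacant, so $\|E\|\le z^{-L/4}$.

For $w\ge3$, take $s=3/2$, so that $\mu\le1.509\,\delta$. Between neighbouring barriers, every line contains a hole or a track of odd length. A hole supplies a factor $1/s$ through (10). An odd track supplies a factor $1/s$ in (11), because $T=\tanh n\mu\le0.363$ and $\beta\le3/8$ imply $s(T+\beta)\le1+\beta T$. So (16) gains a factor $s^{-L}$. Finally, for $D=2L$,

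$$\gamma\ge(0.998-0.366-0.166-0.274)\,\delta>0,$$

which proves (18). Everywhere else we take $s=1$.

## 5. Results

### 5.1. Critical activity

Call a pair of blocks sharing a side *broken* unless both carry the same label. Put

$$G=0.099L^2\delta-\tfrac14.$$

We bound the norm $\zeta$ of the event that a horizontal pair is broken, using (C1) and (C3). Vertical pairs are equivalent by rotation. At least one of the following cases occurs.

(a) *One block has no fault.* By (16) and (17), the two choices of block contribute at most $2e^{-G}$.

(b) *One block has faults in both directions.* There are three ways in which one or both vertical sides can be faults, and each has norm at most $e^{-G}$. Otherwise, cut the block at an interior vertical fault, which has $L-1$ possible positions. Each piece has a horizontal fault and $\tau=1$, and the product of their norms is at most $e^{-G}$. The total is at most $2(L+2)e^{-G}$.

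(c) *One block has horizontal faults of both parities, or the pair has vertical faults of both parities.* Then two consecutive parallel faults are an odd distance apart. They have at most $\frac32(L+1)^2$ positions, and (18) applies to each.

(d) *One block has an $H$ label and the other a $V$ label.* Take the vertical fault nearest to the $H$ block, which has at most $2L$ positions in all. The $L\times L$ rectangle that ends at this fault, on the side of the $H$ block, has no other vertical fault. The total is at most $2Le^{-G}$.

(e) *The labels are $H_0$ and $H_1$.* The $2L\times L$ rectangle has no fault. By (17) with $D=4L$, its norm is at most $e^{-G}$.

Adding these contributions,

$$\zeta\le(4L+7)e^{-G}+2(L+1)^2(2/3)^L.\tag{19}$$

The pairs fall into four classes, each of which tiles the torus. Among any $n$ pairs, at least $n/4$ belong to one class. By (C2),

$$P(n\text{ given pairs are broken})\le p^n,\qquad p=\zeta^{1/4}.\tag{20}$$

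*Proof of Theorem 1.* Here $L\delta\ge0.239$, so $G\ge0.02366L-0.25$. The resulting bound in (19) decreases with $L$ and is below $7\times10^{-5}$ at $L=757$. Thus $p<0.1$.

Two blocks that do not share a label are separated by broken pairs. These pairs contain a circuit of the dual block lattice that either surrounds one of the two blocks or has length at least $N/L$. By (20), the second possibility has probability $o(1)$. The first has probability at most

$$2\sum_{n\ge4}\frac n2\,3^{n-1}p^n<0.018.\tag{21}$$

This proves the first statement.

A subsequential limit of the torus measures is a Gibbs state invariant under the lattice symmetries. By the ergodic theorem, each label $\alpha$ has a tail-measurable density $\rho_\alpha$ in this state. The first statement gives

$$\langle\max_\alpha\rho_\alpha\rangle\ge\Big\langle\sum_\alpha\rho_\alpha^2\Big\rangle\ge0.98.$$

So the tail event $\rho_\alpha\ge0.98$ has positive probability for some $\alpha$, and by symmetry for all four. Conditioning on these disjoint events gives the four Gibbs states. ∎

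### 5.2. Interfacial tension: lower bounds on the probabilities

From now on $z$ is large, and $L$ is the odd integer nearest to $z^{3/8}$. Put

$$\eta=z^{-1/8}\ln z,\qquad k=\lceil\sqrt z\ln z/L\rceil,\qquad K=kL.$$

All constants are independent of $z$ and $N$. By (19), $p\le e^{-cz^{1/4}}$. The argument leading to (21) then shows that any $O(k)$ given blocks all carry a prescribed label with probability $\frac14+o(1)$.

From (12), $\theta=f_0+O(z^{-5/8})$. For $w=O(K)$, the exponential prefactor in (14) is therefore at most $e^{O(\eta L)}$.

A given block has no vertical fault with probability at least $1/5$. Applying (C2) and (14) to this event gives $f\le\theta+O(L^{-2})$. Hence

$$0\le f-f_0=O(\eta/K).\tag{22}$$

*Lower bound on $P(E_{01})$.* In one slab, take the four blocks just outside the two bands. They all have label $V_0$ with probability at least $1/5$. So some four vertical lines at even $x$, one in each block, are all faults with probability at least $1/[5(L+1)^4]$. By (C4), they are faults round the whole torus with probability at least $e^{-O(\eta N)}$.

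Given this event, each band lies in an independent strip of even width $w=O(K)$. The partition function of the strip is at most $e^{fwN}$, because $N/w$ copies of it tile the torus. By (1), its configurations with squares of one prescribed parity have total weight

$$\mathcal L(w)^{N/2}\ge2^{-N/2}e^{f_0wN}.$$

Using (22) for both strips, we obtain

$$P(E_{01})\ge2^{-N}e^{-O(\eta N)}.\tag{23}$$

*Lower bound on $P(E_{00})$.* In one slab, cover a band by a row of blocks of width $w\le M+L$. Let $F$ be the event that all these blocks have label $H_0$, and that at least $\ell$ interior horizontal lines have an odd square centred in this row.

Consider a configuration in $F^*$ and an even line $y$. Suppose it carries odd squares in $j$ images of the row. Using alternate images, we can select at least $j/2$ centres at mutual distances at least $w$.

No track of line $y$ contains a selected centre. The tracks of line $y+1$ have length at most $2L$, since no block has a horizontal fault at odd height. So the tracks of these two lines that lie between consecutive selected centres have total length at least $w-4L$. Their product of $\psi$'s is at most $\psi(w-4L)\le2/3$. Thus (14) gives

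$$P(F)\le\|F\|\le e^{O(\eta L)}(2/3)^{\ell/2}.$$

This tends to zero for $\ell=\lceil C\eta L\rceil$ with $C$ large.

Hence, with probability at least $1/5$, fewer than $2\ell$ interior lines of the slab carry an odd square in either band. Choose $4\ell$ disjoint groups of $h+1$ consecutive interior lines, with $h$ of order $1/\eta$. On this event at least half of the groups have no odd square in the bands. So some fixed group has none with probability at least $1/10$. By (C4),

$$1\ge P(E_{00})\ge10^{-N/h}=e^{-O(\eta N)}.\tag{24}$$

### 5.3. Interfacial tension: upper bound on the probability of two interfaces

We show that (23) is sharp, in three steps.

*Step 1: labels inside the bands.* Let $\mathcal G$ be the event that $2k+1$ central columns of blocks are all $H_0$ in the first band, and all $H_1$ in the second.

Condition on $E_{01}$ and on the squares centred outside the bands. The allowed lines in each band are then independent chains described by (1). The central blocks are at least $0.4\sqrt z\ln z$ from the ends of these chains. So each allowed central site is occupied with probability at least $1/5$. A chain has no square in a given central block with probability at most $3z^{-L/2}$.

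Assign the lines $jL\le y<(j+1)L$ to slab $j$. In either band, with probability at least $1/2$, the chains on these lines each meet every central block and together meet every central vertical line. These events are independent for different slabs and bands, and together they imply $\mathcal G$. Therefore

$$P(E_{01})\le4^{N/L}P(\mathcal G).\tag{25}$$

*Step 2: locating the interfaces.* Call a block *deep* if it and the $k$ blocks on either side of it in its slab have the same $H$ label. On $\mathcal G$, the middle column of each band is deep.

Take the connected set of deep $H_0$ blocks containing the first middle column, and the corresponding set of deep $H_1$ blocks containing the second. In each of the two annuli between these columns, the boundary of each set contains a dual loop that winds vertically. This gives four loops.

Every edge of such a loop has a broken pair in its own or an adjacent slab, within $k+2$ blocks horizontally. A loop of $n$ edges thus has at least $n'=\lceil n/Ck\rceil$ broken pairs among at most $Ckn$ candidates. By (20), this has probability at most

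$$(eC^2k^2p)^{n'}\le e^{-c'n/\eta}.$$

There are $O(N^23^n)$ loops of length $n$. For a large constant $C_1$, loops longer than $C_1\eta N$ therefore have total probability at most $e^{-N}$.

For the shorter loops, mark one vertical edge of each loop in each slab, and record on which side of it the deep block lies. The loops and marks can be chosen in $e^{O(\eta N)}$ ways.

*Step 3: the cost of a slab.* The marks determine four distinct ends of runs of $H$ blocks in each slab. Each run has at least $2k+1$ blocks with a common label $H_i$. At each end, let $S$ be the last $k$ blocks of the run, and let $R$ be the next block, which is not $H_i$.

The regions $S\cup R$ have disjoint interiors, except when two ends face each other with at most one block between them. We treat such a facing pair together. There are three cases for $R$.

(i) *$R$ has a vertical fault.* Extend $S$ to the nearest such fault. By (14) and (15) with $D=2w$, the norm is at most $2^{-L/4}e^{O(\eta L)}$, since $\psi(2w)=\frac12+O(1/z)$. Summing over the position of the fault costs only a factor $L+1$. For a facing pair, the two extended rectangles have disjoint interiors.

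(ii) *$R$ has no vertical fault and no horizontal fault of parity $i$.* Then $R$ and the adjacent block of $S$ have no common horizontal fault. For an isolated end, apply (14) and (15) to $S\cup R$ with $D=2w$, obtaining the same bound as in (i). For a facing pair, apply them to the union of the two regions. Every line now has a square in these two central blocks, so we may take $D=w+3L$. The norm is at most $2^{-L/2}e^{O(\eta L)}$.

(iii) *$R$ has no vertical fault and has horizontal faults of both parities.* By (18), this block alone has norm at most $(L+1)^2e^{1/4}(2/3)^L\le2^{-L/2}$. This suffices for one end or for a facing pair.

In every case each end costs a factor $2^{-L/4}e^{O(\eta L)}$. There are four ends in each of the $N/L$ slabs. Summing over the cases and using (C2), Step 2 and (25), we obtain

$$P(E_{01})\le2^{-N}e^{O(\eta N)}.\tag{26}$$

Substituting (23), (24) and (26) into (4) proves Theorem 2. ∎

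## 6. Conclusion

We have bounded the transfer matrix of the hard square gas with no restriction on defects or on the shape of interfaces. The resulting inequality (14) gives columnar order for all $z\ge10^7$. It also gives the exact high-activity limit $\frac12\ln2$ of the interfacial tension. The limit is finite because an interface needs no vacancies. It only fixes the parity of the rows that end on it, at the cost of a factor $\frac12$ for every two units of length.

Our bound does not sharpen the numerical value of $z_c$, which is five orders of magnitude smaller. The main losses are that (16) adds the entropies of row and column excitations, although they exclude each other, and that (19) sums over the positions of faults.

The approximation of [7] predicts that the next term in $\sigma$ is $-z^{-1/4}$, which is smaller than our error term. Proving this would require a trial vector that also records the parity of the tracks or some other finer control of kinks. Since (14) uses only reflection positivity and a one-dimensional sum, it may also have an analogue for mixtures of squares and dimers [3].
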